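\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Higher Gauss maps of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
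We study Zak's $m$-th Gauss map of a projective toric variety $X\subset\PP^N$, normal or not, in arbitrary characteristic.
(1) For every $m$ with $\dim X\le m\le N-2$, we describe its image and its general fiber by one canonical partition of the defining lattice points. This extends the structure theorem of Furukawa and Ito for the ordinary Gauss map $m=\dim X$.
(2) We compute its defect and its rank, as well as the multiplicity and the number of components of a general fiber.
(3) We show that the range of $m$ is optimal: the defect formula fails for $m=N-1$ in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p\ge0$, and consider a projective variety $X\subset\PP^N$ of dimension $n$. For $n\le m\le N-1$, the \emph{$m$-th Gauss map} of F.~L.~Zak \cite[I, \S2]{Zak} is the projection
\[
\gamma_m:\overline{\{(x,H)\in X^{\rm sm}\times\Gr(m,\PP^N)\mid \TT_xX\subset H\}}\longrightarrow\Gr(m,\PP^N),
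\]
where $\TT_xX$ is the embedded tangent space. We write $X_m^*$ for its image. Its fibers are the \emph{contact loci}, and the dimension $\delta_m(X)$ of a general one is the \emph{$m$-th defect}. Thus $\gamma_n$ is the ordinary Gauss map, and $X^*_{N-1}$ is the dual variety. A general contact locus is linear when $\gamma_m$ is separable \cite[Theorem~1.1]{FI2}, but need not be so otherwise.

Our subject is the toric case. Let $M$ be a lattice of rank $n$, and let $A\subset M$ be a set of $N+1$ points spanning $M$ as an affine lattice. The torus $T_M=\Spec\kk[M]$ is embedded in $\PP^N$ by $t\mapsto[t^a]_{a\in A}$, and its closure is denoted by $X_A$. For an $m$-plane $H$, we denote by
\[
Z_H=\{t\in T_M\mid \TT_tX_A\subset H\}
\]
the part of the fiber $\gamma_m^{-1}(H)$ lying in the torus. It is dense in that fiber when $H\in(X_A)^*_m$ is general.

Earlier work concerns the two ends of the range of $m$. For $m=n$, K.~Furukawa and A.~Ito \cite[Theorem~1.1]{FI1} proved in any characteristic that the Gauss map is an explicit homomorphism from $T_M$ onto the torus of a toric variety $X_B$. For $m=N-1$ and $p=0$, the defect has several combinatorial descriptions (\cite{CC}, \cite{DFS}, \cite{FI3}, \cite{Sel}, etc.). To our knowledge, the maps in between have not been described. (The higher order Gauss maps of \cite{DJL} are different: they are defined by osculating spaces.)

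We need some notation. For $a\in A$, put $\hat a=(1,a)\in\kk\oplus M_\kk$, where $M_\kk=M\otimes\kk$. For $A'\subset A$, let $\spn(A')$ be the linear span of $\{\hat a\mid a\in A'\}$. To a partition $Q=\{A_0,\dots,A_r\}$ of $A$ we attach
\[
M_Q=M\Big/\sum_i\lin{A_i-A_i},\qquad
U_Q=\bigcap_i\spn(A\setminus A_i),\qquad c(Q)=\dim U_Q,
\]
and the subgroup $G_Q=\Hom(M_Q,\kk^\times)$ of $T_M$. Here $\lin{A_i-A_i}$ is the subgroup generated by the differences of points of $A_i$. Note that $M_Q$ is computed over $\Z$, whereas $U_Q$ is computed over $\kk$. We call $Q$ \emph{$m$-optimal} if it maximizes $\rk M_Q-(N-m)c(Q)$.

\begin{thm}\label{thm:main}
Let $\kk$ have any characteristic, let $n\le m\le N-2$, and put $k=N-m$. Then one $m$-optimal partition $P=\{A_0,\dots,A_r\}$ refines all the others. Put $c=c(P)$ and
\[
B=\{a_0+\dots+a_{n-c}\mid a_i\in A,\ \hat a_0,\dots,\hat a_{n-c}\text{ form a basis of }(\kk\oplus M_\kk)/U_P\}.
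\]
Let $\Pi\subset\TT_1X_A$ be the $(n-c)$-plane formed by the points $[f(\hat a)]_{a\in A}$, where $f$ is a nonzero linear form vanishing on $U_P$. Then $M_P=M/\lin{B-B}$, and we have the following description of $\gamma_m$.
\begin{enumerate}
\item The closure of $\{t\Pi\mid t\in T_M\}$ in $\Gr(n-c,\PP^N)$ is projectively equivalent to $X_B$ under the Pl\"ucker embedding. An $m$-plane belongs to $(X_A)^*_m$ if and only if it contains a member of this family, and a general such $m$-plane contains exactly one. Thus $(X_A)_m^*$ is the image of a Grassmann bundle $\mathcal G\to X_B$ under a generically injective morphism.
\item Over $T_M$, the map $\gamma_m$ factors through the dominant map $(t,H)\mapsto(t\Pi,H)$ to $\mathcal G$. The latter covers the homomorphism $T_M\to T_{\lin{B-B}}\subset X_B$.
\item For general $H\in(X_A)^*_m$, the set $Z_H$ is a translate of
\[
\Big\{t\in G_P\ \Big|\ \sum_{i=0}^r t^{b_i}u_{ij}=0\text{ in }U_P\text{ for }1\le j\le k\Big\},
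\]
where $b_i\in M_P$ is the class of $A_i$ and the $u_{ij}$ are general vectors of $\spn(A_i)\cap U_P$. This set has pure codimension $kc$ in $G_P$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:defect}
\delta_m(X_A)=\max_Q\big(\rk M_Q-(N-m)\,c(Q)\big).
\end{equation}
\end{thm}

When $c=0$, we have $\Pi=\TT_1X_A$, the set $B$ is that of \cite{FI1}, and $Z_H$ is a coset, exactly as for the ordinary Gauss map. When $c>0$, new kinds of fibers occur.

\begin{ex}\label{ex:intro}
Let $p>0$, $M=\Z^3$, $D=\{d\in\Z_{\ge0}^3\mid d_1+d_2+d_3\le2\}$, and
\[
A=\{e_1,e_2,e_3\}\cup pD.
\]
Then $X_A\subset\PP^{12}$ is a threefold. If $pD$ lies in one block of $Q$, then $c(Q)=\rk M_Q=0$. Otherwise $c(Q)=1$. Hence $\delta_m(X_A)=\max\{0,m-9\}$ for $m\le10$.

For $m=9$ and $m=10$, the blocks of $P$ are single points, and the equations in (3) are $p$-th powers of general quadrics. So $Z_H$ is an open subset of an elliptic curve for $m=10$, and consists of eight points for $m=9$. In contrast, the components of a general fiber of $\gamma_n$ are always toric, and their number is prime to $p$ \cite[\S3]{FI1}.
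\end{ex}

We say that $Q=\{A_0,\dots,A_r\}$ is \emph{Cayley over $\kk$} if the indicator function of each $A_i$ extends to an affine function on $M_\kk$. For $p=0$, this means that $A$ is the Cayley sum of the blocks.

\begin{cor}\label{cor:rank}
Let $n\le m\le N-2$. At a general point, the kernel of the differential of $\gamma_m$ has dimension
\begin{equation}\label{eq:cayley}
\max\big\{\,r-(N-m)\,c(Q)\ \big|\ Q=\{A_0,\dots,A_r\}\text{ is Cayley over }\kk\,\big\}.
\end{equation}
Hence $\gamma_m$ is separable if and only if the numbers \eqref{eq:defect} and \eqref{eq:cayley} agree. In characteristic zero, $\delta_m(X_A)$ is given by \eqref{eq:cayley}.
\end{cor}

For $m=N-1$ over $\mathbb C$, the expression \eqref{eq:cayley} is the dual defect formula of Furukawa and Ito \cite[Corollary~1.5]{FI3}. So in characteristic zero one formula covers all $m$. F.~Selyanin \cite{Sel} recently proved the min--max identity behind the dual defect formula combinatorially; by an example of Ito, that identity fails over $\mathbb F_2$ (see \cite[Remark~2.6]{Sel}).

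In positive characteristic, we also determine the multiplicity and the number of components of a general contact locus (Theorem~\ref{thm:count}). Moreover, we show that hyperplanes cannot be included in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:sharp}
For every $p>0$, there is a toric variety $X_A\subset\PP^{15}$ of dimension $10$ with $\delta_{14}(X_A)=3$ and $\max_Q(\rk M_Q-c(Q))=2$.
\end{thm}

The proof in \cite{FI1} rests on the fact that $\gamma_n$ is a monomial map, and the proof in \cite{FI3} on the linearity of contact loci. Neither is available here. We use instead a statement about an arbitrary subspace $L$ of the algebra $\kk^A$: if an element $x$ multiplies two general vectors of $L$ into $L$, then $L+xL$ is stable under $x$ (Theorem~\ref{thm:key}).

Section~\ref{sec:prelim} translates the problem into the language of this algebra, and Section~\ref{sec:key} proves the statement just mentioned. Theorem~\ref{thm:main} and Corollary~\ref{cor:rank} are deduced in Section~\ref{sec:structure}. The results specific to positive characteristic occupy Section~\ref{sec:positive}.

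\section{Preliminary on partitions and subalgebras}\label{sec:prelim}

Let $R=\kk^A$, with the coordinatewise product and the pairing $\lin{x,y}=\sum_ax_ay_a$. Then $\lin{xy,z}=\lin{y,xz}$. For linear subspaces $E,F\subset R$, we write $EF$ for the span of all products. A set of products, without taking the span, is written with a dot. Elements of $R$ act diagonally on the Cartesian power $R^k$.

Subalgebras are assumed to contain $1$. They are exactly the algebras $R_Q$ of functions constant on the blocks of a partition $Q$. So there are finitely many of them, and a linear subspace generates the same algebra as its general element. The common refinement $Q\vee Q'$ corresponds to $R_QR_{Q'}$. For a subspace $E$, the set $\St(E)=\{x\mid xE\subset E\}$ is a subalgebra, and $\St(E)=\St(E^\perp)$.

We use the following analogue of Kneser's addition theorem, due to D.~Mirandola and G.~Z\'emor. They state it for nonzero subspaces; it is trivial if one of the subspaces is zero.

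\begin{thm}[{\cite[Theorem~3.3]{MZ}}]\label{thm:kneser}
For linear subspaces $E,F\subset R$,
\[
\dim EF\ge\dim E+\dim F-\dim\St(EF).
\]
\end{thm}

The differentiation argument in the next lemma is close to one used in \cite{DEPRY}.

\begin{lem}\label{lem:one}
Let $L\subset R$ be a subspace and $C'\subset R$ a subalgebra. For $w\in L$, put $K(w)=\{r\in C'\mid rw\in L\}$. Then there is a subalgebra $C\subset C'$ such that, for general $w\in L$, the space $K(w)$ generates $C$ and $CL=L+Cw$. Moreover, $C^\times\cdot L$ is dense in $CL$.
\end{lem}

\begin{proof}
On a dense open set $\Omega\subset L$, the spaces $K(w)$ form a vector bundle and generate a fixed algebra $C$. Let $w\in\Omega$ and $r\in K(w)$. Extend $r$ to a local section, and differentiate the relation $r(w)w\in L$ in a direction $v\in L$. This gives $rv\in L+C'w$. Thus
\begin{equation}\label{eq:diff}
K(w)L\subset L+C'w\qquad(w\in\Omega).
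\end{equation}

Now take $r\in K(w)$ with $\kk[r]=C$. For general $s\in\kk$, the element $1+sr$ is a unit of $C'$, and $w_s=(1+sr)w$ lies in $\Omega$. We have $(1+sr)^{-1}\in K(w_s)$ and $C'w_s=C'w$. So \eqref{eq:diff} gives $(1+sr)^{-1}L\subset L+C'w$. The elements $(1+sr)^{-1}$ span $\kk[r]$, because the functions $s\mapsto(1+s\lambda)^{-1}$ for distinct $\lambda\in\kk$ are linearly independent. Hence $CL\subset L+C'w$.

Replacing $C'$ by $C$ does not change $K(w)$ for $w\in\Omega$. Therefore $CL=L+Cw$. This says that the multiplication map $C^\times\times L\to CL$ has surjective differential at $(1,w)$, so that map is dominant.
\end{proof}

We now return to $X_A\subset\PP^N=\PP(R)$. Define
\[
\alpha:R\to\kk\oplus M_\kk,\quad y\mapsto\sum_ay_a\hat a,\qquad L_A=\ker\alpha,\qquad V=L_A^\perp.
\]
The map $\alpha$ is surjective, and $V$ consists of the vectors $(f(\hat a))_a$ with $f$ a linear form. The vectors $(\lambda t^a)_a$ form a subtorus $T\cong\kk^\times\times T_M$ of $R^\times$, whose tangent space at $1$ is $V$. Hence $\TT_tX_A=\PP(tV)$.

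For a linearly independent tuple $y=(y_1,\dots,y_k)\in R^k$, let $H_y\subset\PP^N$ be the $(N-k)$-plane orthogonal to all $y_j$. Then, as schemes,
\begin{equation}\label{eq:contact}
\kk^\times\times Z_{H_y}=\{t\in T\mid ty\in L_A^k\}.
\end{equation}
For a partition $Q$, we have $T\cap R_Q=\kk^\times\times G_Q$ as sets. We denote by $S_Q$ the identity component of this group, with the reduced structure. It is a torus of dimension $1+\rk M_Q$.

\begin{lem}\label{lem:dict}
Let $Q=\{A_0,\dots,A_r\}$, and let $1_i\in R$ be the indicator function of $A_i$. Then
\[
R_QL_A=\bigoplus_i1_iL_A=\alpha^{-1}(U_Q),\qquad\alpha(1_iL_A)=\spn(A_i)\cap U_Q.
\]
In particular, $\dim R_QL_A/L_A=c(Q)$.
\end{lem}

\begin{proof}
The space $(R_QL_A)^\perp$ is the largest $R_Q$-submodule of $V$, namely $\bigoplus_i(V\cap1_iR)$. Its $i$-th summand consists of the linear forms vanishing on $\spn(A\setminus A_i)$. So the sum is the annihilator of $U_Q$, which gives the first formula.

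By the definition of $L_A$, we have $\alpha(1_iL_A)=\spn(A_i)\cap\spn(A\setminus A_i)$. This equals $\spn(A_i)\cap U_Q$, since $A_i\subset A\setminus A_j$ for $j\ne i$.
\end{proof}

\section{Multipliers of general vectors}\label{sec:key}

In this section $L\subset R$ is any linear subspace. For $x\in R$ and $w\in R^k$, put
\[
L^x=L+xL,\qquad L_x=\{v\in L\mid xv\in L\},\qquad\Lambda_w=\{x\in R\mid xw\in L^k\},
\]
and $d(x)=\dim L^x/L=\dim L/L_x$.

We first bound the loci on which $d$ is constant. As in the proof of Martens' theorem on special divisors \cite[IV, \S5]{ACGH}, the tangent space is orthogonal to a product of two subspaces, and we bound that product from below.

\begin{prop}\label{prop:martens}
Let $S\subset R$ be an irreducible locally closed subset on which $d(x)$ is constant. Assume that $\bigcup_{x\in S}L_x$ is dense in $L$. Then there is a subalgebra $C$ such that, for general $x\in S$,
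\[
CL^x=L^x\qquad\text{and}\qquad\dim S\le\dim C+2\dim(L^x/CL).
\]
\end{prop}

\begin{proof}
We use induction on the codimension of $L$. Write $d$ for the value of $d(x)$ on $S$. The pairs $(x,w)$ with $x\in S$ and $w\in L_x$ form a vector bundle over $S$, which dominates $L$. Hence we may shrink $S$ freely. Take a general pair $(x,w)$; then $w$ is general in $L$.

Put $V_x=(L^x)^\perp$ and
\[
\Theta=(L_xV_x)^\perp=\{\xi\in R\mid\xi L_x\subset L^x\}.
\]
Differentiating the relation $xv\in L$ for local sections $v$ of the above bundle, we see that $\Theta$ contains the tangent space of $S$ at $x$. The algebra $C'=\St(\Theta)=\St(L_xV_x)$ is independent of the general point $x$, since there are only finitely many subalgebras. Apply Theorem~\ref{thm:kneser} to $C'L_x$ and $V_x$, whose product is $L_xV_x$. As $\dim R-\dim V_x=\dim L_x+2d$, we obtain
\begin{equation}\label{eq:kn}
\dim S\le\dim\Theta\le2d+\dim C'-\dim(C'L_x/L_x).
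\end{equation}

Let $K(w)\subset C_1\subset C'$ be the space and the algebra given by Lemma~\ref{lem:one} for $L$ and $C'$. Both $1$ and $x$ lie in $\Theta$. Hence $C'+xC'\subset\Theta$, and so $C'w+xC'w\subset L^x$. Since $C_1L=L+C_1w$, it follows that
\begin{equation}\label{eq:stable}
C_1L^x=L^x+C_1w+xC_1w=L^x.
\end{equation}

Suppose first that $C_1L=L$; this includes the initial case $L=R$. The kernel of the map $C'\to C'L_x/L_x$, $r\mapsto rw$, lies in $K(w)\subset C_1$. So \eqref{eq:kn} gives $\dim S\le2d+\dim C_1$, and we take $C=C_1$.

Otherwise $L'=C_1L$ is strictly larger than $L$. By \eqref{eq:stable}, $(L')^x=L^x$ for general $x\in S$. Moreover $L'_x\supset C_1L_x$, so the union of the spaces $L'_x$ is dense in $L'$ by the last assertion of Lemma~\ref{lem:one}. By induction, there is an algebra $C$ satisfying the conclusion for $L'$. It also works for $L$, because $CL\subset CL'$.
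\end{proof}

\begin{thm}\label{thm:key}
Let $k\ge2$, and let $w\in L^k$ be general. Then every $x\in\Lambda_w$ satisfies $L+xL=\kk[x]L$.
\end{thm}

\begin{proof}
Let $\Sigma_d=\{x\in R\mid d(x)\le d\}$, a closed set. The conditions $d(x)=d$ and $x^2L\not\subset L^x$ define an open subset $\Sigma_d'$ of $\Sigma_d$. Suppose that the theorem is false. Then, for some $d$ and some irreducible component $S$ of $\Sigma_d'$, the vector bundle
\[
I=\{(x,w)\mid x\in S,\ w\in L_x^k\}
\]
dominates $L^k$. The closure $\overline S$ is an irreducible component of $\Sigma_d$.

Let $C$ be given by Proposition~\ref{prop:martens}, and put $c=\dim CL/L\le d$. Take a general point $(x,w)\in I$. We have $x\notin C$, since $CL\subset L^x$ and $x^2L\not\subset L^x$. Every $y\in\kk x\oplus C$ satisfies $L^y\subset L^x$. Hence $\kk x\oplus C$ is an irreducible subset of $\Sigma_d$ through $x$. As $x$ lies on no other component of $\Sigma_d$, this subset is contained in $\overline S$.

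It follows that the fiber of $I$ over $w$ contains a neighborhood of $x$ in $\kk x\oplus(C\cap\Lambda_w)$. Here $C\cap\Lambda_w$ is the kernel of a linear map $C\to(CL/L)^k$. On the other hand, the fiber has dimension $\dim I-k\dim L=\dim S-kd$. Therefore
\[
\dim S\ge1+\dim C+k(d-c)>\dim C+2(d-c),
\]
which contradicts Proposition~\ref{prop:martens}.
\end{proof}

For a partition $Q$, consider the open subset
\[
R_Q^\circ=\{x\in R_Q\mid\kk[x]=R_Q,\ L+xL=R_QL\}
\]
of $R_Q$. Theorem~\ref{thm:key} says that these sets cover $\Lambda_w$.

\begin{cor}\label{cor:dim}
Let $G$ be either the torus $T$ or a linear subspace of $R$ containing $1$. Put
\[
\ep(Q)=\dim(G\cap R_Q)-k\dim(R_QL/L),
\]
and let $w\in L^k$ be general.
\begin{enumerate}
\item[(a)] For any $k\ge1$ and any $Q$, the set $G\cap R_Q\cap\Lambda_w$ contains $1$, and all its components have dimension at least $\ep(Q)$.
\item[(b)] Let $k\ge2$, and let $Z$ be a component of $G\cap\Lambda_w$. Then a general point of $Z$ lies in $R_Q^\circ$ for some $Q$, and $\dim Z=\ep(Q)$ for this $Q$.
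\end{enumerate}
In particular, $\dim(G\cap\Lambda_w)=\max_Q\ep(Q)$ for $k\ge2$.
\end{cor}

\begin{proof}
(a) The set $G\cap R_Q$ is equidimensional. On it, $\Lambda_w$ is defined by the vanishing of $xw$ in $(R_QL/L)^k$.

(b) The first assertion follows from Theorem~\ref{thm:key}. The pairs $(x,w)$ with $x\in G\cap R_Q^\circ$ and $w\in L_x^k$ form a vector bundle over $G\cap R_Q^\circ$, whose total space has dimension $k\dim L+\ep(Q)$. Its fiber over a general $w$ therefore has dimension at most $\ep(Q)$. So $\dim Z\le\ep(Q)$. The reverse inequality holds by (a), as $Z$ is a component of $G\cap R_Q\cap\Lambda_w$.
\end{proof}

\section{Structure of higher Gauss maps}\label{sec:structure}

We keep an arbitrary subspace $L\subset R$, assume $k\ge2$, and define $\ep(Q)$ with $G=T$. Consider
\[
\psi:T\times L^k\to R^k,\qquad(t,w)\mapsto t^{-1}w,
\]
and let $Y$ be the closure of its image. The fiber over $y$ is identified with $Z_y=T\cap\Lambda_y$.

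The map $\psi$ is $T$-equivariant. Hence, for general $w\in L^k$, the point $(1,w)$ is a translate of a general point of $T\times L^k$. It follows that $Z_w$ is equidimensional, say of dimension $\delta$, and that $(Z_w)_{\rm red}$ is smooth at $1$. We write $Z_w^0$ for the unique component through $1$. By Corollary~\ref{cor:dim}, $\delta=\max_Q\ep(Q)$. We call $Q$ \emph{optimal} if $\ep(Q)=\delta$.

\begin{prop}\label{prop:opt}
Let $w\in L^k$ be general.
\begin{enumerate}
\item[(a)] If $Q$ is optimal, then $Z_w^0\subset S_Q$, and $S_Q\cdot L^k$ is dense in $(R_QL)^k$.
\item[(b)] There are a finest optimal partition $P$ and a coarsest optimal partition $P'$.
\item[(c)] For general $y\in(R_PL)^k$, the set $\{t\in T\mid ty\in(R_PL)^k\}$ equals $T\cap R_P$.
\item[(d)] The set $Z_w\cap S_{P'}$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Corollary~\ref{cor:dim}(a), $Z_w\cap R_Q$ has dimension $\delta$ at $1$. So it contains $Z_w^0$. The general fiber of $\psi$ restricted to $S_Q\times L^k$ is a translate of $Z_w\cap S_Q$, which has dimension $\delta$. Thus the image has dimension
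\[
\dim S_Q+k\dim L-\delta=k\dim R_QL.
\]

(b) By Corollary~\ref{cor:dim}(b), a general point of $Z_w^0$ generates an algebra $R_{P'}$ with $P'$ optimal. By (a), $R_{P'}\subset R_Q$ for every optimal $Q$. So $P'$ is the coarsest optimal partition.

For the existence of $P$, it suffices to show that $Q=Q_1\vee Q_2$ is optimal whenever $Q_1$ and $Q_2$ are. Let $Y'$ be the closure of $S_{Q_1}\cdot S_{Q_2}\cdot L^k$. By (a), $Y'$ is also the closure of $S_{Q_1}\cdot(R_{Q_2}L)^k$. Hence it is stable under the group $(R_{Q_2}^\times)^k$, acting factor by factor. Similarly, it is stable under $(R_{Q_1}^\times)^k$. Therefore $Y'=E^k$, where $E$ is the closure of the cone $R_{Q_1}^\times\cdot R_{Q_2}^\times\cdot L$.

By its definition, $Y'$ is stable under $(y_1,y_2,\dots,y_k)\mapsto(y_1+y_2,y_2,\dots,y_k)$. So the cone $E$ is closed under addition, and thus $E=R_QL$. This shows that $S_Q\times L^k\to(R_QL)^k$ is dominant. Its general fiber $Z_w\cap S_Q$ then has dimension $\ep(Q)$. Since this fiber contains $Z_w^0$, the partition $Q$ is optimal.

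(c) Let $\bar\ep$ be the function $\ep$ for the subspace $\bar L=R_PL$, and put $c=\dim\bar L/L$. For every $Q$,
\[
\bar\ep(Q)\le\bar\ep(Q\vee P)=\ep(Q\vee P)+kc\le\ep(P)+kc=\bar\ep(P).
\]
If $Q$ maximizes $\bar\ep$, then $Q\vee P$ is optimal for $L$, and so $R_Q\subset R_P$. The set in (c) is the set $Z_y$ formed with $\bar L$ in place of $L$, so it is equidimensional. By Corollary~\ref{cor:dim}(b), each of its components lies in $R_Q$ for some $Q$ maximizing $\bar\ep$, and hence in $R_P$. The opposite inclusion is clear.

(d) By Corollary~\ref{cor:dim}(a), every component of $Z_w\cap S_{P'}$ is a component of $Z_w$. Its general point lies in $R_Q^\circ$ for an optimal $Q$ with $R_Q\subset R_{P'}$, that is, for $Q=P'$. So $Z_w\cap S_{P'}$ is the closure in $S_{P'}$ of the fiber over $w$ of
\[
\{(x,w)\mid x\in S_{P'}\cap R_{P'}^\circ,\ w\in L_x^k\}\longrightarrow L^k.
\]
The source is a vector bundle over an irreducible variety. Hence, over the generic point of $L^k$, the Galois group permutes the geometric components of $Z_w\cap S_{P'}$ transitively. It fixes the unique component through the rational point $1$. Thus there is only one component.
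\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=L_A$, so that $2\le k\le\dim L$. By Lemma~\ref{lem:dict},
\[
\ep(Q)=1+\rk M_Q-kc(Q).
\]
So ``optimal'' means $m$-optimal, and $P$ exists by Proposition~\ref{prop:opt}(b). By \eqref{eq:contact}, $\delta_m(X_A)=\delta-1$, which is \eqref{eq:defect}. In particular $kc\le n$, so $\Pi$ is not empty.

Put $\bar L=R_PL$. By Proposition~\ref{prop:opt}(a), $Y$ is the closure of $T\cdot\bar L^k$. Hence $(X_A)_m^*$ is the closure of the set of translates of the planes $H_y$, where $y\in\bar L^k$ is general.

For such $y$, Proposition~\ref{prop:opt}(c) gives $Z_{H_y}\subset G_P$ as sets. For $t\in G_P$, we have
\[
\alpha(ty_j)=\sum_it^{b_i}u_{ij},\qquad\text{where }u_{ij}=\alpha(1_iy_j).
\]
By Lemma~\ref{lem:dict}, the $u_{ij}$ are independent general vectors of the spaces $\spn(A_i)\cap U_P$. Since $Z_{H_y}$ has pure dimension $\delta-1=\dim G_P-kc$, assertion (3) follows.

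By Lemma~\ref{lem:dict} again, $\Pi=\PP(\bar L^\perp)$. The plane $t\Pi$ is spanned by the rows of the matrix whose columns are the vectors $t^a\hat a$ modulo $U_P$. As in \cite[\S3]{FI1}, the nonzero maximal minors of this matrix are constant multiples of the characters $t^b$ with $b\in B$, and each of these characters occurs. Hence the orbit closure of $\Pi$ is $X_B$, and the orbit map is $T_M\to T_{\lin{B-B}}$.

In particular, the stabilizer scheme of $\Pi$ is $\Spec\kk[M/\lin{B-B}]$. This scheme is also defined by the linear conditions $t\in\St(\bar L)$. Write $\St(\bar L)=R_Q$. Then $Q$ refines $P$ and $R_QL=\bar L$. So $Q$ is optimal, and $Q=P$. This proves $M/\lin{B-B}=M_P$.

Finally, let
\[
\mathcal G=\{(\Pi',H)\in X_B\times\Gr(m,\PP^N)\mid\Pi'\subset H\}.
\]
This is a Grassmann bundle over $X_B$, so it is irreducible and projective. We have $t\Pi\subset H_y$ if and only if $ty\in\bar L^k$. Hence the image of $\mathcal G$ is $(X_A)_m^*$. By Proposition~\ref{prop:opt}(c), a general member of the image contains only one plane of the open orbit of $X_B$. Thus $\dim\mathcal G=\dim(X_A)_m^*$, and the part of $\mathcal G$ over the boundary of $X_B$ does not dominate $(X_A)^*_m$. This proves (1).

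The map in (2) is well defined because $t\Pi\subset\TT_tX_A$. It is dominant because $\dim\mathcal G=\dim(X_A)_m^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $L=L_A$, and let $w\in L^k$ be general. By equivariance we may compute at the point $(1,H_w)$. There the kernel of $d\gamma_m$ is the tangent space of the scheme $Z_{H_w}$, which is $(V\cap\Lambda_w)/\kk$ by \eqref{eq:contact}.

Apply Corollary~\ref{cor:dim} with $G=V$. The dimension of $V\cap\Lambda_w$ is the maximum of $\dim(V\cap R_Q)-kc(Q)$. The maximum is attained by the partition $Q$ for which a general $\xi\in V\cap\Lambda_w$ lies in $R_Q^\circ$. Since $1$ and $\xi$ lie in $V=L^\perp$, the vector $1$ is orthogonal to $L+\xi L=R_QL$. Hence $R_Q\subset V$, which says that $Q$ is Cayley over $\kk$. For any Cayley partition with $r+1$ blocks we have $\dim(V\cap R_Q)=r+1$. This gives \eqref{eq:cayley}.

The remaining assertions hold because $\gamma_m$ is separable exactly when this kernel has dimension $\delta_m(X_A)$.
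\end{proof}

\section{Contact loci in positive characteristic}\label{sec:positive}

From now on $p>0$, and $k=N-m$.

\subsection{Multiplicities and components}

Let $U\subset\kk\oplus M_\kk$ be a subspace, and put $L=\alpha^{-1}(U)$. A \emph{flag} of $L$ is a chain $0=L_0\subset\dots\subset L_l=L$ with $\dim L_i=i$, each member of which is cut out in $L$ by coordinates of $R$. Its \emph{layers} are the sets $C_i=\supp L_i\setminus\supp L_{i-1}$. In terms of $A$, the layer $C_i$ is a minimal set of points, outside the earlier layers, which is linearly dependent modulo $U+\spn(C_1\cup\dots\cup C_{i-1})$. Such flags also appear in the tropical description of dual varieties \cite{DFS}.

Let $M'$ be a free quotient of $M$, and let $\sigma$ be a $k$-tuple of flags of $L$. Let $M'_\sigma$ be the quotient of $M'$ by all differences of two points in a common layer. Among the groups $M'_\sigma$ of least rank, take the least order of the $p$-primary torsion subgroup, and call it $\mu_k(M',U)$.

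For $k\ge2$, let $P=\{A_0,\dots,A_r\}$ and $P'$ be the finest and the coarsest $m$-optimal partitions. Write $\overline M_Q$ for $M_Q$ modulo torsion, and put
\[
e=c(P)-c(P'),\qquad M''=\ker(\overline M_P\to\overline M_{P'}).
\]
By optimality, $\rk M''=ke$. Choose a base point in each block of $P'$. Let $b_i'\in M''$ be the class of $A_i$ minus the class of the base point of the block containing $A_i$. Let $U_i'$ be the image of $\spn(A_i)\cap U_P$ in $U_P/U_{P'}$. For $0\le j\le e$, let $\Delta_j$ be the convex hull of the sums $b'_{i_1}+\dots+b'_{i_j}$ for which $U'_{i_1},\dots,U'_{i_j}$ have linearly independent representatives. A product of $ke$ polytopes denotes their mixed volume. It is normalized so that a unimodular simplex of $M''$ has volume $1$, and it is extended multilinearly to formal differences.

\begin{thm}\label{thm:count}
Let $H\in(X_A)_m^*$ be general.
\begin{enumerate}
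\item For $n\le m\le N-1$, every component of the scheme $Z_H$ has multiplicity $\mu_k(M,0)$.
\item For $n\le m\le N-2$, the number of irreducible components of $Z_H$ is
\[
\frac{\tau}{\mu_k(\overline M_P,U_{P'})}\prod_{j=1}^e(\Delta_j-\Delta_{j-1})^k,
\]
where $\tau$ is the order of the prime-to-$p$ torsion subgroup of $M_P$.
\end{enumerate}
\end{thm}

The count in (2) follows the pattern of the results of Khovanskii \cite{Kho} and Zhizhin \cite{Zhi} on general complete intersections in a torus. The mixed volume is the one found in characteristic zero by Kaveh, Khovanskii and Spink \cite{KKS} for vector-valued Laurent polynomials; see also \cite{Est}.

We begin with a computation of inseparable degrees. Let $\ell_1,\ell_2,\dots$ be finitely many nonzero linear forms spanning the dual of $\kk^s$. Let $K$ be the function field of $\kk^s$, and let $\Gamma\subset K^\times$ be the group generated by $\kk^\times$ and the $\ell_i$.

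Let $\sigma$ be a complete flag formed by intersections of the hyperplanes $\{\ell_i=0\}$. Choose linear coordinates in which its $j$-dimensional member $\sigma_j$ is $\{z_{j+1}=\dots=z_s=0\}$. Order $\Z^s$ lexicographically with $0<e_1<\dots<e_s$, and let $v_\sigma:K^\times\to\Z^s$ be the monomial valuation with $v_\sigma(z_j)=e_j$. Then $v_\sigma(\ell_i)=e_j$ exactly when $\ell_i$ vanishes on $\sigma_{j-1}$ but not on $\sigma_j$.

\begin{lem}\label{lem:insep}
For $f=(f_1,\dots,f_s)\in\Gamma^s$, let $g$ be the greatest common divisor of the integers $\det v_\sigma(f)$ over all $\sigma$. Then $g\ne0$ if and only if the $f_i$ are algebraically independent. In that case, the $p$-part of $g$ is the inseparable degree of $K/\kk(f)$.
\end{lem}

\begin{proof}
Elements with linearly independent values are algebraically independent. So we may assume that the $f_i$ are algebraically independent. Let $K'$ be the separable closure of $\kk(f)$ in $K$, and put $q=[K:K']$. We must show that $q\mid g$ and $pq\nmid g$.

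If $\det v_\sigma(f)\ne0$, its absolute value is the index of the value group of $\kk(f)$ in $\Z^s$. In each step of the tower $K^q\subset K'\subset K$, the index of the value groups is at most the degree. For $K/K^q$, both numbers equal $q^s$. So the index for $K/K'$ is $q$, and $q\mid g$.

Suppose that $pq\mid g$. We work in the Milnor group $K_s^M(K)$, on which each $\det v_\sigma$ is a well-defined homomorphism to $\Z$. The symbols with a constant entry generate a divisible subgroup $D$. Modulo $D$, symbols are alternating. The symbols in the $\ell_i$ also satisfy the Orlik--Solomon relations modulo $D$, because $\{u_1,\dots,u_j\}=0$ whenever $\sum u_i=1$ \cite[Lemma~1.3]{Mil}. Hence, by \cite[\S3.1]{OT},
\[
\{f_1,\dots,f_s\}\equiv\sum_In_I\{\ell_{i_1},\dots,\ell_{i_s}\}\pmod D,\qquad n_I\in\Z,
\]
where $I=(i_1<\dots<i_s)$ runs over the bases with no broken circuit. This condition means that, for each $j$, the index $i_j$ is the least index of a form in the span $F_j$ of $\ell_{i_j},\dots,\ell_{i_s}$.

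Fix $I$, put $F_{s+1}=0$, and let $\sigma$ be the flag of the zero sets of the $F_j$. If $\det v_\sigma$ is nonzero on such a basis $I'$, then $I'$ has exactly one member in each $F_j\setminus F_{j+1}$. The minimality condition then gives $i'_1=i_1$, $i_2'=i_2$, and so on. Thus $n_I=\det v_\sigma(f)$, which is divisible by $pq$. So $\{f_1,\dots,f_s\}=pq\beta$ for some $\beta\in K_s^M(K)$.

Taking the norm to $K'$ \cite[Chapter~7]{GS}, we get
\[
q\{f_1,\dots,f_s\}=pq\,\mathrm N(\beta)\qquad\text{in }K_s^M(K').
\]
By Izhboldin's theorem \cite{Izh}, the Milnor groups of a field of characteristic $p$ have no $p$-torsion. Hence $\{f_1,\dots,f_s\}$ is divisible by $p$ in $K_s^M(K')$, and so $d\log f_1\wedge\dots\wedge d\log f_s=0$ in $\Omega^s_{K'/\kk}$. This is impossible, as $f$ is a separating transcendence basis of $K'$.
\end{proof}

\begin{prop}\label{prop:mult}
Let $M'$ be a free quotient of $M$, let $T'=\kk^\times\times T_{M'}\subset T$, and let $L=\alpha^{-1}(U)$. For any $k\ge1$, the components of a general fiber of
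\[
\psi:T'\times L^k\to R^k,\qquad(t,w)\mapsto t^{-1}w,
\]
have multiplicity $\mu_k(M',U)$.
\end{prop}

\begin{proof}
Restrict $\psi$ to the open set $\mathcal X$ where every $w_j$ has support equal to $\supp L$. Then $\mathcal X$ is the complement of a hyperplane arrangement in some $\kk^s$, and we use the notation above. Let $\Gamma'\subset\Gamma$ be generated by the nonzero coordinates of $\psi$. A flag $\sigma$ of this product arrangement is obtained by shuffling a coordinate flag for $T'$ with $k$ flags of $L$. From the values of $v_\sigma$ on the coordinates of $\psi$, we get
\begin{equation}\label{eq:coker}
v_\sigma(\Gamma)=\Z^s,\qquad\Z^s/v_\sigma(\Gamma')\cong\Z\oplus M'_\sigma.
\end{equation}

Let $Y$ be the closure of the image, and put $h=\dim Y$. The components of the geometric generic fiber are conjugate, so they have a common multiplicity $\mu$. Call $f\in\Gamma^s$ \emph{admissible} if it is algebraically independent and $f_1,\dots,f_h\in\Gamma'$. We claim that $\mu$ is the least inseparable degree of $K/\kk(f)$ for admissible $f$.

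This inseparable degree is the length of the scheme $\{f=f(x)\}$ at a general point $x\in\mathcal X$. At such a point, the fiber $Z$ of $\psi$ is a local complete intersection, and $Z_{\rm red}$ is smooth. Put $W=\{f_i=f_i(x)\text{ for }i>h\}$. The scheme $\{f=f(x)\}$ contains $Z\cap W$. Since $Z$ is Cohen--Macaulay at $x$, the length of $Z\cap W$ at $x$ is $\mu$ times that of $Z_{\rm red}\cap W$. So the inseparable degree is at least $\mu$. Equality holds if we choose $f_1,\dots,f_h$ among the coordinates of $\psi$ so as to give local coordinates on $Y$, and the other $f_i$ among the linear forms of the arrangement so as to give local coordinates on $Z_{\rm red}$. There are finitely many such choices, so one of them works for general $x$. This proves the claim.

By Lemma~\ref{lem:insep}, $\mu$ is the least $p$-part of a nonzero determinant $\det v_\sigma(f)$ with $f$ admissible. The group $v_\sigma(\Gamma')$ has rank at most $h$, and a nonzero determinant occurs for $\sigma$ exactly when this rank is $h$. For such $\sigma$, the greatest common divisor of these determinants is the order of the torsion subgroup of $\Z^s/v_\sigma(\Gamma')$. Now \eqref{eq:coker} gives $\mu=\mu_k(M',U)$.
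\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Assertion (1) is Proposition~\ref{prop:mult} for $M'=M$ and $U=0$, combined with \eqref{eq:contact}.

For (2), put $L=L_A$, $L'=R_{P'}L$ and $S=S_{P'}$. Take a general $y\in(R_PL)^k$, and let $Z'=\{t\in T\mid ty\in(L')^k\}$. By Proposition~\ref{prop:opt}(c), we have $Z_y\subset Z'\subset T\cap R_P$ as sets. By Proposition~\ref{prop:opt}(a), the closure of $T\cdot(L')^k$ is $Y$, and $Z'$ is a general fiber of $T\times(L')^k\to Y$. So $\dim Z'=\delta+kc(P')=\dim S$. As $Z'$ is stable under $S$, it is a finite union of cosets of $S$.

A dense open subset of $T\times(L')^k$ meets every component of a general fiber. Hence each of these cosets contains a point $t$ such that $ty$ is general in $(L')^k$. By Proposition~\ref{prop:opt}(a) and (d), the set $Z_y\cap tS=t(Z_{ty}\cap S)$ is nonempty and irreducible. So we only have to count the cosets. Translating $y$, we see that each of the $\tau$ components of $T\cap R_P$ contains the same number of them.

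The cosets in $S_P$ are the points of the finite subscheme $(Z'\cap S_P)/S$ of $S_P/S=T_{M''}$. By Proposition~\ref{prop:mult}, each point has multiplicity $\mu_k(\overline M_P,U_{P'})$. Since $L'$ is an $R_{P'}$-module, we may divide $t$ on each block of $P'$ by its value at the base point without changing the condition $ty\in(L')^k$. Hence this subscheme is defined by
\begin{equation}\label{eq:system}
\sum_it^{b_i'}u_{ij}=0\quad\text{in }U_P/U_{P'}\qquad(1\le j\le k),
\end{equation}
with general $u_{ij}\in U_i'$.

It remains to show that its length is $\prod_j(\Delta_j-\Delta_{j-1})^k$. We follow the toric vector bundle approach of \cite{KKS}, which works for lengths in any characteristic. Take a smooth projective toric compactification of $T_{M''}$ on each of whose cones the linear functions $b_i'$ are totally ordered. Let $\mathcal E$ be the subsheaf of $(U_P/U_{P'})\otimes\kk(T_{M''})$ generated by the sections $t^{b_i'}u$ with $u\in U_i'$.

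For a maximal cone, choose a basis $u_1,\dots,u_e$ of $U_P/U_{P'}$ greedily from the spaces $U_i'$, in increasing order of $b'_i$; say $u_j\in U'_{i_j}$. Then the sections $t^{b'_{i_j}}u_j$ form a basis of $\mathcal E$ on the corresponding chart. Moreover, $b'_{i_1}+\dots+b'_{i_j}$ is the vertex of $\Delta_j$ that is minimal for this cone. Thus $\mathcal E$ is an equivariant vector bundle. It has the same weights at the fixed points as $\bigoplus_j\mathcal O(D_j-D_{j-1})$, where $D_j$ is the nef divisor of $\Delta_j$. By the Bott residue formula \cite{EG}, the two bundles have the same Chern numbers. Hence
\[
\int c_e(\mathcal E)^k=\prod_{j=1}^e(\Delta_j-\Delta_{j-1})^k.
\]
Finally, \eqref{eq:system} is a general member of a space of sections generating $\mathcal E^{\oplus k}$. By a dimension count it has no zero on the boundary. So the length of its zero scheme in the torus is $\int c_e(\mathcal E)^k$.
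\end{proof}

\begin{ex}
In Example~\ref{ex:intro}, the first layer of a flag of $L_A$ is a pair of points of $pD$, and the other layers are single points. So the multiplicity is $p^{\min\{k,3\}}$. For $m=9$, the partition $P'$ has one block, $e=1$, and $\Delta_1^3=8p^3$. This recovers the eight points.
\end{ex}

\subsection{Failure for hyperplanes}

The example below is built on the three-term Pl\"ucker relation.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In $\Z^{11}$, with basis $e_1,\dots,e_6,f_1,f_2,v_4,v_5,v_6$, put
\begin{gather*}
v_1=v_5-v_6,\qquad v_2=v_6-v_4,\qquad v_3=v_4-v_5,\\
g_1=e_1+e_4-e_3-e_6,\qquad g_2=e_2+e_5-e_3-e_6.
\end{gather*}
Let $A$ be the union of the eight pairs
\[
\{e_i,\,e_i+v_i\}\quad(1\le i\le6),\qquad\{f_j,\,f_j+pg_j\}\quad(j=1,2).
\]
It spans the affine lattice of rank $10$ on which the $e$- and $f$-coordinates add up to $1$. So $n=10$, $N=15$, and $T=\Hom(\Z^{11},\kk^\times)$.

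A vector lies in $L_A$ if and only if it takes opposite values on the two points of each pair, and its values $w_i$ at the points $e_i$ satisfy
\[
w_4=w_2-w_3,\qquad w_5=w_3-w_1,\qquad w_6=w_1-w_2.
\]
Let $E\subset\kk^6$ be the three-dimensional space defined by these equations. On $E$ we have $w_1w_4+w_2w_5+w_3w_6=0$. So these three products span a pencil of conics in $\PP(E)=\PP^2$. It is the pencil through the three coordinate points and $[1:1:1]$, and its general member is smooth.

Let $w\in L_A$ be general. For $t\in T$, put $w_i'=t^{e_i}w_i$. Then $tw\in L_A$ if and only if $t^{v_i}=1$ for all $i$, $w'\in E$, and $t^{g_1}=t^{g_2}=1$. The last condition says that $w'$ lies on the conic of the pencil through $w$. The values $t^{f_1}$ and $t^{f_2}$ are free. Hence $Z_w=T\cap\Lambda_w$ is irreducible of dimension $4$, and $\delta_{14}(X_A)=3$.

By Corollary~\ref{cor:dim}(a) with $k=1$, every partition $Q$ satisfies $\ep(Q)\le4$, and equality implies $Z_w\subset R_Q$. The eight functions $t^{e_i}$ and $t^{f_j}$ are pairwise distinct on $Z_w$, since the conic lies in no line. So equality could hold only for a partition $Q$ obtained from the eight pairs by splitting some of them, say $j$. For such $Q$ we have $\dim R_QL_A=8+j$ and $\dim L_A=5$. We also have $\dim(T\cap R_Q)\le6+j$, with equality for $j=0$. Thus $\ep(Q)\le3$, with equality for $j=0$. Therefore
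\[
\max_Q(\rk M_Q-c(Q))=\max_Q\ep(Q)-1=2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{CC} R.~Curran and E.~Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. \textbf{42} (2007).

\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem{DJL} S.~Di~Rocco, K.~Jabbusch and A.~Lundman, \emph{A note on higher order Gauss maps}, arXiv:1410.4811.

\bibitem{DEPRY} J.~Draisma, S.~Eggleston, R.~Pendavingh, J.~Rau and C.~H.~Yuen, \emph{The amoeba dimension of a linear space}, arXiv:2303.13143.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998).

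\bibitem{Est} A.~Esterov, \emph{Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, arXiv:2401.12099.

\bibitem{FI1} K.~Furukawa and A.~Ito, \emph{Gauss maps of toric varieties}, Tohoku Math. J. \textbf{69} (2017); arXiv:1403.0793.

\bibitem{FI2} K.~Furukawa and A.~Ito, \emph{On separable higher Gauss maps}, Michigan Math. J. \textbf{68} (2019), 483--503.

\bibitem{FI3} K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. \textbf{23} (2021); arXiv:1605.05801.

\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{Izh} O.~Izhboldin, \emph{On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, Adv. Soviet Math. \textbf{4}, Amer. Math. Soc., 1991, 129--144.

\bibitem{KKS} K.~Kaveh, A.~Khovanskii and H.~Spink, \emph{Vector-valued Laurent polynomial equations, toric vector bundles and matroids}, arXiv:2507.09793.

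\bibitem{Kho} A.~Khovanskii, \emph{Newton polytopes and irreducible components of complete intersections}, Izv. Math. \textbf{80} (2016).

\bibitem{Mil} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970).

\bibitem{MZ} D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015); arXiv:1501.06419.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Sel} F.~Selyanin, \emph{Dual defects of lattice configurations: non-splitting flags and optimal Cayley decompositions}, arXiv:2612.36951.

\bibitem{Zak} F.~L.~Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.

\bibitem{Zhi} A.~Zhizhin, \emph{Irreducibility of toric complete intersections}, arXiv:2409.00188.

\end{thebibliography}

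\end{document}
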